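\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{question}[prop]{Question}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Asphericity of generalized K\"ahler classes of symplectic type}
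\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every generalized K\"ahler class of symplectic type on a compact manifold has contractible universal cover and torsion-free fundamental group. The dimension and the holomorphic Poisson tensor are arbitrary, and neither symmetry nor the existence of a canonical metric is assumed. The proof assembles a family of structures into a single structure on the product with a complex torus, and then collapses the torus by a twisted generalized K\"ahler-Ricci flow. The main analytic result is a uniform estimate for this flow up to the time of collapse.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized K\"ahler} (GK) structure consists of a Riemannian metric $g$ and two orthogonal complex structures $I,J$ such that $d^c_I\omega_I=-d^c_J\omega_J$ is closed. It is of \emph{symplectic type} if $I+J$ is invertible. In that case it is encoded by $J$ and the symplectic form $F=-2g(I+J)^{-1}$, and the $(2,0)$-part $\pi$ of $F^{-1}$ is a holomorphic Poisson tensor. K\"ahler metrics correspond to $\pi=0$. By work of Goto and Gualtieri, every holomorphic Poisson tensor on a compact K\"ahler manifold arises in this way after rescaling (see \cite{Gu18}).

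With $J$ and $\pi$ fixed, a GK structure can be deformed by solving $\del_sF=dd^c_{I_s}\fp_s$. The structures reached in this way form its \emph{generalized K\"ahler class} $\MM$, which we equip with the $C^\infty$ topology. When $\pi=0$ this is a K\"ahler class, and so is convex. When $\pi\ne0$ the complex structure $I_s$ moves by a Hamiltonian isotopy, the space $\MM$ is nonlinear, and no global potential is available to parametrize it. Apostolov, Streets and Ustinovskiy used the universal cover of such a class as the domain of the functional in their uniqueness theory for solitons. They asked for the topology of $\MM$ in \cite[Question 7.3]{ASU21}.

The global results known to us rely on large symmetry, or on the convergence of generalized K\"ahler-Ricci flow \cite{ST12} to a canonical metric. The latter method applies to Bismut-flat backgrounds \cite{GJS}. It also gives contractibility on Calabi-Yau backgrounds, by \cite[Corollary 7.7]{AFSU} and the recent theorem of Streets \cite[Corollary 1.4]{St26}. For a general Poisson manifold there is no such attractor: the flow changes the cohomology class, and it may become singular in finite time. Our main result requires no hypothesis on $c_1$ or on $\pi$.

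\begin{thm}[Asphericity]\label{t:main}
Let $\MM$ be the generalized K\"ahler class of a GK structure of symplectic type on a compact connected manifold. Then $\pi_d(\MM)=0$ for all $d\ge2$, the universal cover of $\MM$ is contractible, and $\pi_1(\MM)$ is torsion-free.
\end{thm}

This is a consequence of a contraction theorem for families parametrized by flat orbifolds with vanishing first Betti number.

\begin{thm}\label{t:flat}
Let $\MM$ be as above. Let $\Gamma$ be a finite group of isometries of a flat torus $\T$ whose linear parts have no common nonzero fixed vector. Then every smooth $\Gamma$-invariant map $\T\to\MM$ is homotopic, through $\Gamma$-invariant maps, to a constant.
\end{thm}

The proof uses only a short time interval of the flow. We first turn a family $F_y$, $y\in\T$, into one GK structure on $M\times E$, where $E$ is a large complex torus containing $\T$. We then run generalized K\"ahler-Ricci flow on $M\times E$, with a twisting term which shrinks $E$ to a point in a prescribed short time. Theorem \ref{t:collapse} shows that the geometry in the $M$-directions stays uniformly controlled, and this forces the family to contract. The small change in the cohomology class is compensated by a Hamiltonian-type flow due to Hitchin.

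The use of a structure on a product is suggested by the description of geodesics of K\"ahler metrics due to Semmes and Donaldson. The estimates build on the generalized metric of \cite{St16,JS}, and on the reduction of pluriclosed flow to a $(1,0)$-form and a function from \cite{St16,St26}. In \cite{St26} that function is controlled by integral estimates. We control it, uniformly in the collapse, by a pointwise differential Harnack inequality (Proposition \ref{p:harnack}).

\begin{rmk}
Theorem \ref{t:main} determines $\MM$ up to its fundamental group. We do not prove that $\pi_1(\MM)$ is trivial, and we do not treat structures which are not of symplectic type. The obstacle to the first point is explained at the end of \S\ref{s:top}.
\end{rmk}

\section{Background}

\subsection{Structures of symplectic type}

Fix a compact connected complex manifold $(M,J)$ of complex dimension $n$ and a holomorphic Poisson tensor $\pi$. Put $Q=-2J(\pi+\bar\pi)$. Regarding $2$-forms as maps $TM\to T^*M$, consider the equation
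\begin{equation}\label{e:MC}
FJ+J^*F+FQF=0
\end{equation}
for a closed real $2$-form $F$. For nondegenerate $F$ it says that $(F^{-1})^{2,0}=\pi$. We use the following facts from \cite[\S\S6--7]{Gu10}; see also \cite[\S2]{ASU23}.

For any closed solution, $I=J+QF$ is an integrable complex structure. The GK structures of symplectic type with data $(J,\pi)$ are the closed solutions which tame $J$, and these also tame $I$. We denote their set by $\GG=\GG(M)$, and those with $[F]=\fa\in H^2(M,\R)$ by $\GG_\fa$. Given functions $\fp_s$, the \emph{flow construction}
\[
\del_sF=dd^c_{I_s}\fp_s,\qquad d^c_I\fp=-I^*d\fp,
\]
is solved by transporting $I$ along the Hamiltonian flow of $\fp_s$, and it preserves \eqref{e:MC}. This requires only completeness of the Hamiltonian flow, and no positivity of $F$.

Chen and Zheng \cite[Corollary 2]{CZ} proved that a compact complex manifold tamed by a symplectic form admits a K\"ahler metric. So if $F\in\GG$, both $(M,J)$ and $(M,I)$ are K\"ahlerian. This is our only use of \cite{CZ}.

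\begin{lemma}\label{l:chart}
$\GG_\fa$ is a Fr\'echet manifold modelled on $C^\infty(M,\R)/\R$, and its connected components are the generalized K\"ahler classes.
\end{lemma}

\begin{proof}
We follow the method of Kuranishi. Fix $F_0\in\GG_\fa$ and a K\"ahler metric on $(M,I_0)$, with Green operator $\mathbb G$. For $F=F_0+\Xi$, equation \eqref{e:MC} becomes $\Xi I_0+I_0^*\Xi+\Xi Q\Xi=0$. Its $(2,0)$-part reads $\Xi^{2,0}=N(\Xi)$, with $N$ pointwise quadratic. By the $\del\delb$-lemma, each exact real $2$-form is
\[
\Xi=dd^c_{I_0}u+2\Re\,(d\del^*\mathbb G\,\Xi^{2,0})
\]
for a unique $u$ of mean zero, depending linearly on $\Xi$. For $u$ in a small ball of $C^{2,1/2}$, the equation $\Xi=dd^c_{I_0}u+2\Re\,(d\del^*\mathbb G\,N(\Xi))$ has a unique small solution $\Xi(u)\in C^{1/2}$, real analytic in $u$. As $d\del^*\mathbb G$ is pseudodifferential of order zero, differentiating the equation shows that $\Xi(u)$ is smooth, with smooth dependence, for smooth $u$. Every element of $\GG_\fa$ near $F_0$ is of the form $F_0+\Xi(u)$.

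Conversely, fix a smooth $u$ in the ball and $k\in\mathbb N$. Choosing the Taylor coefficients of $\fp_s$ one at a time, we find a flow construction from $F_0$ whose $u$-coordinate is $su+O(s^k)$. Hence the left side of \eqref{e:MC}, evaluated at $F_0+\Xi(su)$, vanishes to all orders at $s=0$. By analyticity it vanishes at $s=1$. So $u$ is a chart.

Finally, the velocity of a smooth path in $\GG_\fa$ is exact, and is of type $(1,1)$ for $I_s$ by the linearization of \eqref{e:MC}. It therefore equals $dd^c_{I_s}\fp_s$, where $\fp_s$ can be taken smooth in all parameters by elliptic theory.
\end{proof}

Put $\fc=2\pi c_1(M,J)$. The next lemma is a version of the construction in \cite{Hi07,Gu10}.

\begin{lemma}\label{l:raise}
For each compact $\mathcal K\subset\GG_\fa$ there are $\tau>0$ and maps $R_s\colon\mathcal K\to\GG_{\fa+s\fc}$, $s\in[0,\tau]$, depending smoothly on all variables, with $R_0$ the inclusion.
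\end{lemma}

\begin{proof}
Fix a volume form, with Ricci form $\rho\in\fc$. The modular vector field of $Q$ with respect to this volume form preserves $Q$. Locally it is the sum of a real holomorphic field and the Hamiltonian field of the logarithm of the density. So a constant multiple $Y$ of it satisfies $L_YQ=0$ and $L_YJ=Q\rho$. Let $R_sF$ solve the transport equation $\del_sF=L_YF+\rho$. The left side $Z$ of \eqref{e:MC} then satisfies $\del_sZ=L_YZ$, so it stays zero. Taming is an open condition.
\end{proof}

\subsection{The generalized metric}

Let $F$ be a closed form taming the complex structure of a manifold of complex dimension $m$. Write
\[
F=\ii\,g_{j\bar l}\,dz^j\wedge d\bar z^l+2\Re(-\ii\beta),\qquad \beta=\tfrac12\beta_{kj}\,dz^k\wedge dz^j .
\]
Closedness gives $\del\beta=0$ and $T_{kj\bar l}:=\del_kg_{j\bar l}-\del_jg_{k\bar l}=\del_{\bar l}\beta_{kj}$. Set
\[
\eta_j=g^{k\bar l}T_{kj\bar l},\qquad \vartheta=\eta+\tfrac12\del\log\det g,\qquad \Delta=g^{k\bar l}\del_k\del_{\bar l},\qquad \square=\del_t-\Delta .
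\]
The form $\vartheta$ is local, but $\rho_B=2\Re(\ii\,d\vartheta)$ is the global Bismut-Ricci form. For a $(1,0)$-form $\alpha$ put $\tr\delb\alpha=g^{k\bar l}\del_{\bar l}\alpha_k$. Differentiating $\eta_j=g^{k\bar l}\del_{\bar l}\beta_{kj}$ gives the standard identity
\begin{equation}\label{e:treta}
\tr\delb\eta=\tfrac12|T|^2 .
\end{equation}
Unlabelled norms and Hermitian products are taken with respect to $g$. Formulas without metric factors are written in a unitary frame.

The \emph{generalized metric} on $T^{1,0}\oplus\Lambda^{1,0}$ is $|Z+\xi|_G^2=|Z|^2+|\xi+i_Z\beta|^2$. Let $h\ge g$ be its restriction to $T^{1,0}$. For $\xi\in\Lambda^{1,0}$ and $Z,W\in T^{1,0}$, the equation $i_{Z+\overline W}F=\xi$ reads
\[
\overline W_l=\ii\,\xi_l-\beta_{kl}Z_k,\qquad Z_l=-\bar\beta_{kl}\overline W_k ,
\]
and here $Z=(F^{-1})^{2,0}\xi$. The following facts are direct consequences.
\begin{enumerate}
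\item[(a)] The $G$-orthogonal complement of $T^{1,0}$ is $\{Z-\ii\,\xi\}$. Thus $F$ solves \eqref{e:MC} exactly when $G$ is block diagonal for a fixed holomorphic splitting determined by $\pi$.
\item[(b)] One has $|Z|^2+|W|^2=|\xi|_h^2$ and $|\xi|^2=|\xi|_h^2+|Z|_h^2$. So if $F\in\GG$ and $|\pi|_h$ is bounded, then $g$ and $h$ are uniformly equivalent and $|\beta|$ is bounded.
\item[(c)] If $Z=0$, then $\overline W=\ii\,g^{-1}\xi=\ii\,h^{-1}\xi$ and $i_W\beta=0$.
\item[(d)] The density of $F^m$ is a constant multiple of $\sqrt{\det g\,\det h}$.
\end{enumerate}

Pluriclosed flow \cite{ST10} is the equation $\del_tF=-\rho_B$. We need two results about it.

\begin{thm}[{\cite[Proposition 3.2, Theorem 1.2]{JS}}]\label{t:JS}
Along pluriclosed flow $\del_tG=-S_G$, where $S_G$ is the $g$-trace of the Chern curvature of $G$. If $G$ is uniformly equivalent to a fixed background on $[0,\delta]$, $\delta\le1$, then all its derivatives are bounded on $[\delta/2,\delta]$ in terms of $\delta$, the background and the equivalence constant.
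\end{thm}

\begin{thm}[{\cite[Lemma 2.1, Theorem 1.1]{St26}}]\label{t:St}
Let $F$ be a closed form taming a compact K\"ahlerian manifold. Then $[F]^{1,1}$ is a K\"ahler class, and the pluriclosed flow from $F$ exists on $[0,\tau]$ whenever $[F]^{1,1}-\tau\fc$ is a K\"ahler class.
\end{thm}

The flow preserves $\GG$ (see Lemma \ref{l:twisted}), and is then called generalized K\"ahler-Ricci flow. We write $\Psi_t\colon\GG_\fa\to\GG_{\fa-t\fc}$ for the resulting maps. They are jointly continuous, by continuous dependence for parabolic equations.

\section{Suspension of a family}

Let $\T=\R^d/\Lambda$ and $\Gamma$ be as in Theorem \ref{t:flat}, and write $A_\gamma$ for the linear part of $\gamma\in\Gamma$. Then $\sum_\gamma A_\gamma=0$. Put
\[
E=\C^d/(\Lambda+\ii\Lambda),\qquad \zeta=y+\ii\theta,\qquad \omega_E=\ii\sum_a d\zeta_a\wedge d\bar\zeta_a .
\]
The action of $\Gamma$ extends holomorphically to $E$. Let $X=M\times E$, of complex dimension $m=n+d$, with the Poisson tensor $\pi$ of the first factor. A tensor on $X$ is called \emph{invariant} if it is preserved by $\Gamma$ and by translations in $\theta$. A $\theta$-independent map $f\colon X\to\C^d$ is called \emph{odd} if $f\circ\gamma=A_\gamma f$ for all $\gamma$. An odd map sums to zero over each $\Gamma$-orbit, so
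\begin{equation}\label{e:odd}
|f(x,y)|\le\max_{y'\in\T}|f(x,y)-f(x,y')| .
\end{equation}

Since $Q$ is tangent to $M$, elements of $\GG(X)$ restrict to elements of $\GG(M)$ on the slices $M\times\{\zeta\}$. For the same reason, adding a closed $(1,1)$-form pulled back from $E$ preserves \eqref{e:MC}.

\begin{prop}\label{p:susp}
Let $y\mapsto F_y$ be a smooth $\Gamma$-invariant map $\T\to\GG_\fa(M)$. For all large $K_0$ there is an invariant $F\in\GG(X)$ in the class $\fa+K_0[\omega_E]$ which restricts to $F_y$ on $M\times\{y+\ii\theta\}$.
\end{prop}

\begin{proof}
For a small ball $U\subset\T$, let $E_U\subset E$ be its preimage. Call a $2$-form on $M\times E_U$ a \emph{local suspension} if it is a closed $\theta$-invariant solution of \eqref{e:MC}, restricts to $F_y$ on slices, and has each $i_{\del_{\theta_a}}F$ exact on slices.

Local suspensions exist. Let $y_0$ be the centre of $U$. By Lemma \ref{l:chart}, the paths $s\mapsto F_{y_0+s(y-y_0)}$ are flow constructions, with Hamiltonians $\fp_s(x,y)$. Apply the flow construction on $M\times E_U$, with these Hamiltonians, to the pullback of $F_{y_0}$. The Hamiltonian fields are tangent to the compact slices, and the construction commutes with restriction to them. The result differs from $F_{y_0}$ by the differential of a $\theta$-invariant $1$-form, so it is a local suspension.

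They are essentially unique. Suppose $i_{\del_{\theta_a}}F=-df_a$ on a slice. Then \eqref{e:MC} gives $i_{\del_{y_a}}F=d^c_{I_y}f_a$ there, and closedness gives $\del_{y_a}F_y=dd^c_{I_y}f_a$. This determines $df_a$. So the difference of two local suspensions is closed and annihilates $TM$. It is therefore pulled back from $E_U$, and by \eqref{e:MC} it has type $(1,1)$.

Fix $x_0\in M$, and let $b_U$ be the restriction of a local suspension $F_U$ to $\{x_0\}\times E_U$. The forms $F_U-b_U$ patch together to an invariant form on $X$. The forms $b_U^{2,0}$ patch to an invariant $\del$-closed form on $E$. By Hodge theory on $E$, the latter is the $(2,0)$-part of an invariant closed real form $b$. Then $F'=F_U-b_U+b$ is a global invariant closed solution of \eqref{e:MC}.

Since $H^1(E,\R)^\Gamma=0$, we have $[F']=\fa+[e]$ for a constant $\Gamma$-invariant form $e$ on $E$. For large $K$ the form $F=F'-e^{1,1}+K\omega_E$ tames the complex structure, and so lies in $\GG(X)$. It remains to see that $e^{0,2}=0$, where we may assume $d\ge2$. As $\pi(d\zeta_a,d\zeta_b)=0$, we have $F^{m-1}\wedge d\zeta_a\wedge d\zeta_b=0$ pointwise. Integrating, and using $\fa^n>0$, we get
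\[
\int_E(K\omega_E+e^{2,0}+e^{0,2})^{d-1}\wedge d\zeta_a\wedge d\zeta_b=0
\]
for all large $K$ and all $a,b$. The coefficient of $K^{d-2}$ gives $e^{0,2}=0$.
\end{proof}

\section{The twisted flow}

Let $K(t)>0$ be smooth and nonincreasing with $K(0)=K_0$, and put $\kappa=-K'\ge0$. Starting from a form as in Proposition \ref{p:susp}, we solve on $X$
\begin{equation}\label{e:flow}
\del_tF=-\rho_B+\chi,\qquad \chi=-\kappa\,\omega_E .
\end{equation}
In coordinates,
\[
\dot g_{j\bar l}=\del_{\bar l}\vartheta_j+\del_j\bar\vartheta_l+\chi_{j\bar l},\qquad \dot\beta=\del\eta .
\]
This differs from pluriclosed flow by a fixed source term, so it has a unique short-time solution \cite{ST10}. The solution is invariant, and $[F_t]=\fa-t\fc+K(t)[\omega_E]$. Define
\[
\Pi_{ab}=\la d\zeta_a,d\zeta_b\ra,\qquad P=\tr\Pi=\tr_g\omega_E .
\]
Note that (c) applies to $\xi=d\zeta_a$.

\begin{lemma}\label{l:twisted}
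The solution stays in $\GG(X)$, and
\begin{equation}\label{e:h}
\del_th=-S_h+\chi,\qquad \square\log\det h=-\kappa P,\qquad \square|\pi|_h^2\le0 ,
\end{equation}
where $S_h$ is the $g$-trace of the Chern curvature of $h$. The solution extends past any finite time at which $K$ is smooth and positive and up to which $h$ is uniformly equivalent to a fixed metric. The same holds for untwisted flow on $M$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:JS}, $\del_tG=-S_G+\mathcal R$, where $\mathcal R$ is the derivative of $G$ in the direction $\chi$. It is a smooth pointwise function of $G$. Adding $\chi$ preserves \eqref{e:MC}, so $\mathcal R$ is block diagonal for the splitting in (a) whenever $G$ is. On compact time intervals the off-diagonal block $b$ of $G$ therefore satisfies $|\square b|\le C(|b|+|\nabla b|)$, with respect to a fixed connection. Hence $b\equiv0$.

The block $h$ then evolves by $-S_h$ plus its derivative in the direction $\chi$, and this derivative equals $\chi$ by (c). Taking the trace, and using (c) again, gives the second formula. The third is the Bochner formula for the holomorphic section $\pi$, since $\chi\le0$.

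If $h$ is uniformly equivalent to a fixed metric, then so is $G$, by (b). Let $\Upsilon$ be the difference of the Chern connections of $G$ and of a background $\tilde G$. The computations of \cite[\S3]{JS} give
\[
\square|\Upsilon|^2\le C(1+|\Upsilon|^2),\qquad \square\tr_G\tilde G\le C-C^{-1}|\Upsilon|^2 .
\]
The extra term $\mathcal R$ only changes the constants, since $|\mathcal R|\le C$ and $|\nabla\mathcal R|\le C(1+|\Upsilon|)$. So $\Upsilon$ is bounded, and linear parabolic theory bounds all derivatives of $G$.
\end{proof}

\subsection{A Bochner formula}

For a time-dependent $(1,0)$-form $\alpha$ define
\begin{align*}
(\LL\alpha)_j&=\del_t\alpha_j-g^{k\bar l}\del_{\bar l}(\del_k\alpha_j-\del_j\alpha_k)-\del_j(\tr\delb\alpha)\\
&=\del_t\alpha_j-g^{k\bar l}\del_k\del_{\bar l}\alpha_j-(\del_jg^{k\bar l})\del_{\bar l}\alpha_k .
\end{align*}
This operator is strictly parabolic, and $\LL\del f=\del\square f$. Let $\nabla$ be the $(1,0)$-part of the Chern connection of $g$, and put
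\[
(B\alpha)_{p\bar k}=\del_{\bar k}\alpha_p-\overline{T_{kj\bar p}}\,\alpha_j,\qquad D\alpha=(\nabla\alpha,B\alpha).
\]
The following is the formula of \cite[Proposition 2.4]{St26}, with the twisting term included.

\begin{lemma}
One has
\begin{equation}\label{e:boch}
\square|\alpha|^2=-|D\alpha|^2+2\Re\la\LL\alpha,\alpha\ra+\kappa\sum_a|\la\alpha,d\zeta_a\ra|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
(\LL\alpha)_j=\del_t\alpha_j-\nabla_k\nabla_{\bar k}\alpha_j-T_{kj\bar p}\del_{\bar k}\alpha_p,\qquad
\dot g_{j\bar l}=-(S_g)_{j\bar l}+T_{jk\bar p}\overline{T_{lk\bar p}}+\chi_{j\bar l}.
\]
In $\square|\alpha|^2$ the term $S_g$ cancels against the commutator of derivatives. The two torsion terms combine with $|\delb\alpha|^2$ to form $|B\alpha|^2$, and $\chi$ gives the last term.
\end{proof}

Since $\LL d\zeta_a=0$, we obtain $\square P=-|Dd\zeta|^2+\kappa|\Pi|^2$. Since $d\zeta_a$ is holomorphic, $|\del P|^2\le P|\nabla d\zeta|^2$. Therefore
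\begin{equation}\label{e:logP}
\square\log P\le\kappa P .
\end{equation}

\subsection{The moment map}

Up to the differential of an invariant $1$-form, $F_t-K\omega_E$ is pulled back from $M$. Hence
\[
i_{\del_{\theta_a}}F=-2\,d\mu_a,\qquad \mu=Ky+\fp ,
\]
where $\fp\colon X\to\R^d$. We normalize $\fp$ to have mean zero for a fixed invariant volume form, and it is then odd.

\begin{lemma}\label{l:moment}
One has $\square\fp=0$ and $\la2\del\mu_a,d\zeta_b\ra=\delta_{ab}$. There is a constant $C$ depending only on $\T$ such that $|\fp|\le CK$, and such that any two points of a torus $\{x\}\times\T$ are joined by a path of $g$-length at most $C\sqrt K$.
\end{lemma}

\begin{proof}
Use product coordinates, and write $\del_a=\del/\del\zeta_a$. The $(1,0)$-part of the definition of $\mu$ is
\begin{equation}\label{e:dmu}
2\del_l\mu_a=g_{l\bar a}-\beta_{al}.
\end{equation}
With (c), this gives $\la2\del\mu_a,d\zeta_b\ra=\delta_{ab}$. On $\theta$-independent quantities $\del_a=\del_{\bar a}$. So differentiating \eqref{e:dmu} gives
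\[
2\Delta\mu_a=\bar\eta_a+\del_{\bar a}\log\det g+\eta_a=2\Re\vartheta_a,\qquad
2\del_l\del_t\mu_a=\del_l(2\Re\vartheta_a)+K'\delta_{la}.
\]
Thus $\square\fp$ is constant in space. It is odd, so it vanishes.

For $w\in\R^d$, \eqref{e:dmu} gives $\sum w_aw_b\,\del_{y_b}\mu_a=\sum g_{b\bar a}w_aw_b\ge0$. Hence $y\mapsto\mu(x,y)$ is monotone on $\R^d$. This means that
\[
\big(\fp(x,y')-\fp(x,y)\big)\cdot w\ge-K|w|^2\qquad\text{whenever } w\equiv y'-y \pmod\Lambda .
\]
Let $R=\operatorname{diam}\T$, and let $e$ be the unit vector in the direction of $\fp(x,y')-\fp(x,y)$. Choosing $w$ within distance $R$ of $-2Re$ gives $|\fp(x,y')-\fp(x,y)|\le9RK$. Then \eqref{e:odd} bounds $\fp$.

Finally, the $g$-energy of the segment from $y$ to $y+w$ is a fixed multiple of $w\cdot(\mu(x,y+w)-\mu(x,y))$. For $|w|\le R$ this is at most $CK$.
\end{proof}

\section{Uniform estimates up to the collapse}

Fix $\tau>0$ such that $\fa^{1,1}-\tau\fc$ is a K\"ahler class. Choose K\"ahler forms in $\fa^{1,1}$ and in $\fa^{1,1}-\tau\fc$. The segment joining them has the form $\omega_M-t\rho$, $t\in[0,\tau]$, where $\rho=-\ii\del\delb\log\nu$ for a volume form $\nu$ on $M$. Set
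\[
t_1=\tau/2,\qquad r=t_1-t,\qquad K=K_0\,r^2/t_1^2,\qquad \hat\omega_t=\omega_M-t\rho+K\omega_E .
\]
Thus $K$ is comparable to $r^2$ and $\kappa$ is comparable to $r$.

\begin{thm}\label{t:collapse}
The solution of \eqref{e:flow} exists on $[0,t_1)$, and there is a constant $C$ such that
\[
C^{-1}\hat\omega_t\le g\le h\le C\hat\omega_t,\qquad |\pi|_h\le C .
\]
\end{thm}

By Lemma \ref{l:twisted} it suffices to prove the bounds on the maximal interval of existence inside $[0,t_1)$. Constants $C$ below depend on the initial data and the background, but not on $t$. By \eqref{e:h} and (b) we already have
\begin{equation}\label{e:gh}
|\pi|_h\le C,\qquad g\le h\le Cg .
\end{equation}
For $t\ge t_1/2$ put $t^-=t-r$. On $[t^-,t]$ the time remaining until $t_1$ lies between $r$ and $2r$.

\subsection{The torus directions}

\begin{lemma}\label{l:base}
One has
\[
KP\le C,\qquad |\del\fp|^2\le CK^2/r,\qquad |K\Pi-\mathrm{Id}|\le C\sqrt r .
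\]
If $t\ge t_1/2$ and $f$ is odd with $\square f=0$ on $[t^-,t]$, then $\sup|f(t)|\le C\sqrt r\,\sup|f(t^-)|$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:moment},
\[
\square|\fp|^2=-2|\del\fp|^2,\qquad 4|\del\fp|^2=|2\del\mu-K\,d\zeta|^2\ge K^2P-2dK .
\]
Let $W=\log(KP)+A|\fp|^2/K^2$, with $A=2\sup\kappa+2$. Using \eqref{e:logP} and $|\fp|\le CK$, we find
\[
\square W\le(\kappa-A/2)P+C/K\le-P+C/K .
\]
So $KP\le C$ at a maximum of $W$ at positive time. As $|\fp|/K$ is bounded, $KP\le C$ everywhere.

In particular $\kappa P\le C/r$. If $f$ is real and $\square f=0$, then \eqref{e:boch} gives $\square|\del f|^2\le Cr^{-1}|\del f|^2$. So for large $C$ the function
\[
(s-t^-)\,e^{-C(s-t^-)/r}\,|\del f|^2+f^2
\]
is a subsolution for $s\in[t^-,t]$. Hence
\begin{equation}\label{e:grad}
\sup|\del f(t)|^2\le Cr^{-1}\sup|f(t^-)|^2 .
\end{equation}
Applied to $\fp$, this gives the second estimate for $t\ge t_1/2$. For $t\le t_1/2$ it follows from the differential inequality and the initial data. The third estimate follows from
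\[
\delta_{ab}-K\Pi_{ab}=\la2\del\fp_a,d\zeta_b\ra .
\]
For the last claim, combine \eqref{e:odd}, \eqref{e:grad} and the length bound $C\sqrt K\le Cr$ of Lemma \ref{l:moment}.
\end{proof}

\subsection{The potentials}

We use the reduction of \cite{St16,St26}. Write
\[
F_0=\hat\omega_0+2\Re\big(-\ii(\Omega+d\alpha_0)\big),
\]
where $\Omega$ is a holomorphic $2$-form on $M$ and $\alpha_0$ is an invariant $(1,0)$-form. Regarding $\nu$ as a density in product coordinates, set
\[
v=\log\frac{\det g}{K^d\nu},\qquad \psi=\log\frac{\det h}{K^d\nu},
\]
so that $v\le\psi$. Define $\alpha$, $w$ and $u$ by
\[
\LL\alpha=0,\quad \alpha(0)=\alpha_0,\qquad w=\tr\delb\alpha,\qquad \del_tu=v-2\Re w,\quad u(0)=0 .
\]

The forms $\beta$ and $\Omega+\del\alpha$ are $\del$-closed and agree initially. Both solve $\del_tb=\del(g^{k\bar l}\del_{\bar l}b_{kj}\,dz^j)$, which on $\del$-closed forms is a linear parabolic equation. So they coincide, and therefore
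\[
\del_t\alpha=\eta+\del w .
\]
Comparing time derivatives now gives $g_{j\bar l}=\hat g_{j\bar l}+\del_{\bar l}\alpha_j+\del_j\bar\alpha_l+u_{j\bar l}$. Take the trace, and use $v=\log(\det g/\det\hat g)+O(1)$ together with $\log x\le x/2$. This yields
\begin{equation}\label{e:u}
\square u=v+\tr_g\hat\omega-m\ge\tfrac12\tr_g\hat\omega-C .
\end{equation}

The twisting term in \eqref{e:boch} would allow $|\alpha|$ to blow up at $t_1$. The symmetry prevents this.

\begin{lemma}\label{l:alpha}
Let $q_a=\la\alpha,d\zeta_a\ra$. Then $|\alpha|\le C$ and $\kappa|q|^2\le Cr^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{e:boch},
\begin{equation}\label{e:alpha}
\square|\alpha|^2=-|D\alpha|^2+\kappa|q|^2,\qquad \kappa|q|^2\le\kappa P|\alpha|^2\le Cr^{-1}|\alpha|^2 .
\end{equation}
This proves the claim for $t\le t_1/2$. Fix $t\ge t_1/2$, and let $A=A(t)$ be the supremum of $|\alpha|$ on $X\times[0,t]$, which we may assume positive. We work on $[t^-,t]$, with $r$ now denoting the fixed number $t_1-t$.

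Polarizing \eqref{e:boch}, and using $K'=-\kappa$, we get
\begin{align*}
\square(Kq_a)&=\kappa\sum_bq_b(K\Pi_{ba}-\delta_{ba})-K\la D\alpha,Dd\zeta_a\ra,\\
\square(KP)&=\kappa\tr\big(\Pi(K\Pi-\mathrm{Id})\big)-K|Dd\zeta|^2 .
\end{align*}
By Lemma \ref{l:base}, for a suitable constant $C$ the function $b_1=KP-d+C\sqrt r$ takes values in $[0,2C\sqrt r]$. The same lemma and \eqref{e:alpha} give
\[
K|Dd\zeta|^2\le-\square b_1+Cr^{-1/2},\qquad |D\alpha|^2\le-\square|\alpha|^2+CA^2/r .
\]
The first term in $\square(Kq)$ is at most $CA\sqrt r$, and the second is at most
\[
Cr\big(r^{1/4}A^{-1}|D\alpha|^2+r^{-1/4}A\,K|Dd\zeta|^2\big).
\]
Therefore
\[
|\square(Kq)|\le-\square b+CAr^{1/4},\qquad b=Cr\big(r^{1/4}A^{-1}|\alpha|^2+r^{-1/4}A\,b_1\big),
\]
and $0\le b\le CAr^{5/4}$.

Let $f$ solve $\square f=0$ with $f=Kq$ at time $t^-$. The maximum principle, applied to the real components of $Kq-f$, gives $|Kq-f|\le CAr^{5/4}$ on $[t^-,t]$. Since $\alpha$ is invariant, $q$ and $f$ are odd. Also $|f(t^-)|\le CAr$. So Lemma \ref{l:base} gives $|f(t)|\le CAr^{3/2}$. Thus at time $t$,
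\[
|q|\le CAr^{-3/4},\qquad \kappa|q|^2\le CA(t)^2r^{-1/2}.
\]
As $r^{-1/2}$ is integrable in $t$, \eqref{e:alpha} and Gr\"onwall's inequality bound $A(t)$.
\end{proof}

\subsection{A differential Harnack inequality}

Let $\Phi=\log\det h$. This is a local function, but $\Phi_t=\del_t\Phi$ is global. So is the $(1,0)$-form $\xi=\vartheta-\frac12\del\Phi$.

\begin{prop}\label{p:harnack}
For a constant $\lambda\ge0$ put $\xi_\lambda=\xi+\lambda\alpha$ and
\[
S_\lambda=\Phi_t-2\lambda\Re w+|\xi_\lambda|^2 .
\]
Then
\begin{equation}\label{e:S}
\square S_\lambda=-|\dot g-B\xi_\lambda|^2-|\nabla\xi_\lambda|^2-\lambda|T|^2+K''P+\lambda^2\kappa|q|^2 .
\end{equation}
Consequently, with $C$ independent of $\lambda$,
\begin{equation}\label{e:harnack}
\del_t\psi-2\lambda\Re w\le C(\lambda^2+r^{-1}).
\end{equation}
\end{prop}

For $\lambda=0$ and $K$ constant, \eqref{e:S} is a form of the monotonicity of weighted scalar curvature \cite{St22}. Adding $\lambda\alpha$ amounts to using a divergence operator which does not come from a measure, in the spirit of \cite{SSV}.

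\begin{proof}
We work in product coordinates, in which $\chi$ has constant coefficients. Put $(\dot g\cdot T)_j=\dot g_{l\bar k}T_{kj\bar l}$. Differentiate
\[
\vartheta_j=g^{k\bar l}\big(\del_kg_{j\bar l}-\tfrac12\del_jg_{k\bar l}\big)
\]
in time. The terms in which $g^{k\bar l}$ is not differentiated are
\[
g^{k\bar l}\del_k\del_{\bar l}\vartheta_j+\tfrac12g^{k\bar l}\del_j(\del_k\bar\vartheta_l-\del_{\bar l}\vartheta_k).
\]
By \eqref{e:treta}, $\tr\delb\vartheta$ is real. So the last summand equals
\[
-\tfrac12(\del_jg^{k\bar l})(\del_k\bar\vartheta_l-\del_{\bar l}\vartheta_k)
=(\del_jg^{k\bar l})\big(\del_{\bar l}\vartheta_k-\tfrac12\dot g_{k\bar l}+\tfrac12\chi_{k\bar l}\big).
\]
The remaining terms are $-\dot g_{l\bar k}(\del_kg_{j\bar l}-\frac12\del_jg_{k\bar l})$. Adding up,
\[
\LL\vartheta=-\dot g\cdot T+\tfrac12\del\tr_g\chi .
\]
By \eqref{e:h}, $\square\Phi=\tr_g\chi$. Hence
\begin{equation}\label{e:Lxi}
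\LL\xi_\lambda=-\dot g\cdot T .
\end{equation}

Next, we have $\Phi_t=g^{j\bar l}(\Phi_{j\bar l}+\chi_{j\bar l})$ and $\Phi_{j\bar l}+\chi_{j\bar l}=\dot g_{j\bar l}-\del_{\bar l}\xi_j-\del_j\bar\xi_l$. So
\[
\square\Phi_t=-|\dot g|^2+2\Re\la\delb\xi,\dot g\ra+K''P .
\]
From $\del_t\alpha=\eta+\del w$ and \eqref{e:treta},
\[
\square w=\tfrac12|T|^2-\la\delb\alpha,\dot g\ra .
\]
By the definition of $B$,
\[
\Re\la\delb\xi_\lambda,\dot g\ra=\Re\la B\xi_\lambda,\dot g\ra+\Re\la\dot g\cdot T,\xi_\lambda\ra .
\]
When we add \eqref{e:boch} for $\xi_\lambda$, the last term here cancels against the contribution of \eqref{e:Lxi}. This gives \eqref{e:S}, with $\kappa\sum_a|\la\xi_\lambda,d\zeta_a\ra|^2$ as the final term.

It remains to check that $\la\xi,d\zeta_a\ra=0$. With $U=\sqrt{\det g\,\det h}$ we have $\xi_j=g^{k\bar l}\del_kg_{j\bar l}-\del_j\log U$. Thus
\[
\la\xi,d\zeta_a\ra=-U^{-1}\del_k(Ug^{k\bar a}).
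\]
By (c) and (d), this is a constant multiple of the divergence of $F^{-1}d\bar\zeta_a$ with respect to $F^m$. That vector field is symplectic, so the divergence vanishes.

Lemmas \ref{l:base} and \ref{l:alpha} now give $\square S_\lambda\le Cr^{-2}+C\lambda^2r^{-1/2}$. Also $S_\lambda(0)\le C(1+\lambda^2)$. Hence $S_\lambda\le C(\lambda^2+r^{-1})$. Since $\del_t\psi=\Phi_t+d\kappa/K\le\Phi_t+C/r$, we obtain \eqref{e:harnack}.
\end{proof}

\subsection{Proof of Theorem \ref{t:collapse}}

We first bound $u$ and $\psi$. By \eqref{e:u}, $u\ge-C$. By \eqref{e:h} and Lemma \ref{l:base},
\[
|\square\psi|=\big|\tr_g\rho+\kappa(P-d/K)\big|\le C\tr_g\hat\omega+Cr^{-1/2}.
\]
For large $C_1$, \eqref{e:u} gives $\square(\pm\psi-C_1u)\le Cr^{-1/2}$. Therefore
\begin{equation}\label{e:psi}
|\psi|\le C_1u+C .
\end{equation}
Inequality \eqref{e:harnack} holds for all $\lambda$ at once. So at each time we may take $\lambda=\lambda_0r^{-1/2}$, with $\lambda_0\ge1$. This gives
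\[
\del_tu=v-2\Re w\le\psi-\lambda_0^{-1}\sqrt r\,\del_t\psi+C\lambda_0r^{-1/2}.
\]
Let $N(t)\ge0$ be the supremum of $u$ on $X\times[0,t]$. Integrate in time at a fixed point of $X$, treating the middle term by parts. By \eqref{e:psi},
\[
N(t)\le C\int_0^tN(s)\,ds+C\lambda_0^{-1}N(t)+C\lambda_0 ,
\]
with $C$ independent of $\lambda_0$. Taking $\lambda_0$ large and applying Gr\"onwall's inequality, we conclude that $u$ and $\psi$ are bounded.

We turn to the metric. Let $p\colon X\to M$ be the projection and $H=\tr_h\omega_M$. This is the squared norm of the holomorphic section $dp$, for the metric $h^{-1}\otimes\omega_M$. The Bochner formula and \eqref{e:h} give the Schwarz lemma
\[
\square\log H\le C\tr_g\omega_M+\kappa H^{-1}\sum_a|p_*V_a|^2_{\omega_M},\qquad V_a=g^{k\bar a}\del_k .
\]
By (c), $V_a$ is a constant multiple of the $(1,0)$-part of $F^{-1}dy_a$. The vector field $F^{-1}d\mu_a=-\frac12\del_{\theta_a}$ is tangent to $E$, so
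\[
K\,p_*F^{-1}dy_a=-p_*F^{-1}d\fp_a .
\]
By (b) and \eqref{e:gh} it follows that $K^2|p_*V_a|^2_{\omega_M}\le CH|\del\fp|^2$. By Lemma \ref{l:base}, the last term in the Schwarz lemma is then at most $C\kappa/r\le C$. So $\square(\log H-C_2u)\le C$ for large $C_2$, and $H$ is bounded.

Thus $\tr_h\hat\omega\le CH+KP\le C$. Moreover $\det h/\det\hat g\le Ce^\psi\le C$. So $h$ is uniformly equivalent to $\hat\omega_t$, and by \eqref{e:gh} so is $g$. \qed

\section{The topology of a generalized K\"ahler class}\label{s:top}

\begin{prop}\label{p:null}
Let $f\colon\T\to\GG_\fa(M)$ be smooth and $\Gamma$-invariant, and let $\tau>0$ be such that $\fa^{1,1}-\tau\fc$ is a K\"ahler class. Then $\Psi_\tau\circ f$ is homotopic in $\GG_{\fa-\tau\fc}$, through $\Gamma$-invariant maps, to a constant.
\end{prop}

\begin{proof}
Suspend $f$ by Proposition \ref{p:susp}, and let $F_t$ be the solution of Theorem \ref{t:collapse}. For a large integer $\ell$, let $s_\ell<t_1$ be the time at which $K=\ell^{-2}$. Let $F^\ell_t$ agree with $F_t$ for $t\le s_\ell$, and continue it by the untwisted flow on $X$ afterwards.

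Consider the covering $\sigma_\ell(x,\zeta)=(x,\ell\zeta)$ of $X$. It pulls $\hat\omega_{s_\ell}$ back to $\omega_M-s_\ell\rho+\omega_E$. By Theorem \ref{t:collapse}, the metric $h$ of $\sigma_\ell^*F^\ell_{s_\ell}$ is equivalent to $\omega_*=\omega_M+\omega_E$, uniformly in $\ell$, and $|\pi|_h\le C$. The last bound persists along the untwisted flow. By \eqref{e:h} and the Bochner formula, the function $H_*=\tr_h\omega_*+\tr_{\omega_*}h$ of the pulled-back flow satisfies $\square H_*\le CH_*^2$. So there is $\delta\in(0,\min\{1,\tau/2\}]$, independent of $\ell$, such that this flow exists on $[s_\ell,s_\ell+\delta]$ with uniformly bounded $H_*$.

Put $t_*=t_1+\delta/2$. For large $\ell$ we have $t_*-s_\ell\in[\delta/2,\delta]$. By Theorem \ref{t:JS}, a subsequence of the forms $\sigma_\ell^*F^\ell_{t_*}$ converges smoothly to an element of $\GG(X)$. The $\ell$-th form is invariant under translation by $\ell^{-1}(\Lambda+\ii\Lambda)$. So the limit is invariant under all translations of $E$, and it restricts to the same $F_\infty\in\GG_{\fa-t_*\fc}(M)$ on every slice.

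Let $f^\ell_t\colon\T\to\GG_{\fa-t\fc}(M)$ be the $\Gamma$-invariant family of restrictions of $F^\ell_t$ to slices. Along the subsequence, $f^\ell_{t_*}$ converges to $F_\infty$ in $C^\infty$, uniformly on $\T$. For some $\ell$ its image therefore lies in a convex chart of Lemma \ref{l:chart}, in which it contracts linearly. By Theorem \ref{t:St}, the maps $\Psi_{\tau-t}\circ f^\ell_t$, $t\in[0,t_*]$, form a homotopy from $\Psi_\tau\circ f$ to $\Psi_{\tau-t_*}\circ f^\ell_{t_*}$. Applying $\Psi_{\tau-t_*}$ to the linear contraction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Let $f\colon\T\to\MM\subset\GG_\fa$ be smooth and $\Gamma$-invariant. Apply Lemma \ref{l:raise} to its image. By Theorem \ref{t:St}, the maps $\Psi_s\circ R_s\circ f$, $s\in[0,\tau]$, form a $\Gamma$-invariant homotopy in $\GG_\fa$ starting at $f$. Its endpoint is invariantly null-homotopic, by Proposition \ref{p:null} applied to $R_\tau\circ f$. Both homotopies stay in $\MM$, since $\MM$ is a component of $\GG_\fa$.
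\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:chart}, any continuous map from a closed manifold to $\MM$ is homotopic to a smooth one. For $d\ge2$ take $\T=\R^d/\Z^d$, and let $\Gamma$ be the group of diagonal matrices with entries $\pm1$ and determinant $1$. It fixes no nonzero vector. The quotient $\T/\Gamma$ is the double of a cube. Explicitly, the radial projection to $S^d$ of
\[
y\mapsto\Big(\cos2\pi y_1,\dots,\cos2\pi y_d,\ \prod_a\sin2\pi y_a\Big)
\]
is a smooth $\Gamma$-invariant map inducing a homeomorphism $\T/\Gamma\to S^d$. So Theorem \ref{t:flat} shows that every map $S^d\to\MM$ is null-homotopic. The universal cover of $\MM$ is thus a weakly contractible metrizable Fr\'echet manifold, and it is contractible by a theorem of Palais \cite{Pa}.

Suppose that $\pi_1(\MM)$ contains a subgroup of prime order $p$. By Hiller and Sah \cite{HS}, there is a closed flat manifold $N=\T/\Gamma$ with holonomy group $\Gamma\cong(\Z/p)^2$ and $b_1(N)=0$. The condition on $b_1$ says that $\Gamma$ fixes no nonzero vector. Since $\MM$ is aspherical, the nontrivial homomorphism $\pi_1(N)\to\Gamma\to\Z/p\subset\pi_1(\MM)$ is induced by a smooth map $N\to\MM$. This contradicts Theorem \ref{t:flat}.
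\end{proof}

The hypothesis on $\Gamma$ enters the estimates through \eqref{e:odd}, which bounds an odd function by its oscillation along the collapsing torus. For a loop in $\MM$ no such symmetry is available. Monotonicity still bounds the oscillation of $\fp$ along each circle $\{x\}\times\T$, but we have no uniform bound for $K^{-1}$ times its average, as a function of $x$. When $\pi=0$ this average is constant, because $\fp$ is the derivative of a K\"ahler potential. By Theorem \ref{t:main}, the following is all that remains of \cite[Question 7.3]{ASU21} for structures of symplectic type.

\begin{question}
Is every generalized K\"ahler class of symplectic type simply connected, and hence contractible?
\end{question}

\end{document}
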